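\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{examples}[theorem]{Examples}
\numberwithin{equation}{section}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\dom}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\fM}{\mathfrak M}
\newcommand{\mult}{\mathsf M}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\dual}[2]{\langle #1,#2\rangle}
\renewcommand{\labelenumi}{(\alph{enumi})}

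\begin{document}

\title[Exact observability and Hautus determinants]{Exact observability, Hautus determinants and the number of outputs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We first show that a strongly stable contraction semigroup on a Hilbert space, with an admissible finite-dimensional output, is exactly observable if and only if the Hautus inequality of Russell and Weiss holds for Gram determinants of all orders with a single constant. The original inequality is the case of order one and is not sufficient. We then determine which generators can be exactly observed by $p$ outputs: a product of singular values of their Cayley transforms has to stay away from zero. For every such generator the Russell--Weiss conjecture is true, whatever the output space. As a consequence we characterise the strongly stable contractions that are similar to a part of the backward shift of a given finite multiplicity.
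\end{abstract}

\maketitle

\section{Introduction}

The systems considered in this article have the form
\[
\left\{
\begin{array}{lcl}
x'(t)+Ax(t)&=&0\\
x(0)&=&x_0\\
y(t)&=&Cx(t).
\end{array}
\right.
\]
Here $-A$ generates a strongly continuous semigroup $T(t)_{t\ge0}$ on a separable complex Hilbert space $X\ne\{0\}$. The operator $C$ maps the domain $\dom(A)$, with its graph norm, boundedly into a separable complex Hilbert space $Y$. When $Y=\CC^p$ we speak of $p$ outputs. Background can be found in \cite{Nik,TuW}.

\begin{definition}
The operator $C$ is \emph{admissible} if, for some $M$,
\[
\int_0^\infty\norm{CT(t)x}^2\,dt\le M^2\norm{x}^2,\qquad x\in\dom(A).
\]
It is \emph{exactly observable} if, for some $m>0$,
\[
\int_0^\infty\norm{CT(t)x}^2\,dt\ge m^2\norm{x}^2,\qquad x\in\dom(A).
\]
We add the words \emph{in finite time} when $(0,\infty)$ is replaced by some bounded interval $(0,t_0)$.
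\end{definition}

Two questions run through the article \cite{HO} of Haak and Ouhabaz. Which spectral properties of $A$ permit exact observability at all? How can an exactly observable $C$ be recognised without computing the semigroup? They obtain necessary spectral conditions for a class of systems, and a sufficient condition based on square function estimates. The latter requires some $CA^{-\alpha}$ to be bounded below, which excludes finitely many outputs unless $\dim X<\infty$. Our purpose is to answer both questions for finitely many outputs, by necessary and sufficient conditions.

An admissible and exactly observable system defines an equivalent Hilbert norm for which the semigroup is contractive \cite[Proposition~5.1]{HO}. The semigroup is then also strongly stable, that is, $T(t)x\to0$ for all $x$. We shall therefore assume these two properties. Any equivalent Hilbert norm that makes the semigroup contractive may be used in the tests below.

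\medskip
Russell and Weiss \cite{RW} showed that exact observability implies the Hautus test
\begin{equation}\label{H}\tag{H}
\norm{(A-s)x}^2+\Re s\,\norm{Cx}^2\ge\kappa(\Re s)^2\norm{x}^2,\qquad x\in\dom(A),\ \Re s>0,
\end{equation}
for some $\kappa>0$. They conjectured the converse for exponentially stable semigroups. Jacob and Zwart proved it for diagonal systems with finitely many outputs \cite{JZ1} and disproved it in general \cite{JZ2}. Haak and Schwenninger \cite{HS} recently proved it for bounded analytic semigroups with lower square function estimates. Contractivity does not save the conjecture: see \cite{JZ3}, the counterexample of Daun and Jacob reported in \cite{HS}, and the related examples in \cite{MSV}. This contrasts with admissibility, for which Jacob and Partington \cite{JP} showed that a resolvent test is exact for contraction semigroups with finitely many outputs.

In the first part of the article we give the corresponding exact test for observability. It compares volumes instead of lengths. Theorem~\ref{thm:test} states that an admissible $C$ with finitely many outputs is exactly observable if and only if
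\begin{multline}\label{HD}\tag{HD}
\det\Bigl[\dual{(A-s)x_i}{(A-s)x_j}+2\Re s\,\dual{Cx_i}{Cx_j}\Bigr]_{i,j\le n}\\
\ge\kappa\,\det\Bigl[\dual{(A+\bar s)x_i}{(A+\bar s)x_j}\Bigr]_{i,j\le n}
\end{multline}
for all $\Re s>0$, all $n\ge1$ and all $x_1,\dots,x_n\in\dom(A)$, with $\kappa>0$ independent of $n$. The case $n=1$ is equivalent to \eqref{H}.

In the second part we start from $A$ alone. Let $\mu_1(s)\le\mu_2(s)\le\dots$ be the singular values of $(A-s)(A+\bar s)^{-1}$, counted from below. Theorem~\ref{thm:number} states that $A$ has an admissible and exactly observable $C$ with $p$ outputs if and only if
\[
\inf_{\Re s>0}\ \prod_{j>p}\mu_j(s)>0.
\]
For stable matrices this is the familiar rule that the least number of outputs is the largest geometric multiplicity. For normal generators it is Carleson's condition for a union of $p$ interpolating sequences, compare \cite{JZ1,Nik}. We make no assumption on eigenvectors, and the spectrum may be empty or fill the half-plane. A dichotomy follows (Corollary~\ref{cor:RW}): either no finite number of outputs can observe $A$ exactly, or the Russell--Weiss conjecture holds for $A$ and every output space. For infinitely many outputs and a generator of the first kind we do not obtain a characterisation.

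\medskip
The closest earlier results come from model theory. Fuhrmann \cite{Fu} related exact observability of restricted shifts to the corona theorem. When the form $\Re\dual{Ax}{x}$ has finite rank, Theorem~\ref{thm:test} is essentially his result. The trace condition \eqref{UTB}, on which our proofs turn, is the one used by Kupin and Treil \cite{KT,Ku} to study similarity to normal operators. The combination of commutant lifting with the corona theorem of Treil and Wick \cite{TW} was used by Kwon and Treil \cite{KwT} to study similarity to the full backward shift. To our knowledge the test \eqref{HD}, the construction of finitely many outputs from \eqref{UTB}, and the count of outputs are new. The article closes with some examples.

\section{Hautus determinants}

From now on, unless stated otherwise, $T(t)$ is a strongly stable contraction semigroup. For $s$ in the open right half-plane $\CC_+$ put
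\[
V_s=(A-s)(A+\bar s)^{-1},\quad C_s=\sqrt{2\Re s}\;C(A+\bar s)^{-1},\quad H_s=V_s^*V_s+C_s^*C_s.
\]
If $x\in\dom(A)$, $y=(A+\bar s)x$, and $Q$ is bounded and self-adjoint, then
\begin{equation}\label{eq:cayley}
\dual{Qy}{y}-\dual{QV_sy}{V_sy}=4\Re s\,\Re\dual{QAx}{x}.
\end{equation}
In particular $V_s$ is a contraction. Since
\[
\Re s\,\norm{x}\le\norm{y}\le\norm{(A-s)x}+2\Re s\,\norm{x},
\]
the test \eqref{H} is equivalent to $H_s\ge\delta^2$ for some $\delta>0$ and all $s$. Write $G_F$ for the compression of an operator $G$ to a subspace $F$. Then \eqref{HD} says that $\det (H_s)_F\ge\kappa$ for all $s$ and all finite-dimensional $F$.

The singular values mentioned above are
\[
\mu_j(s)=\inf_{\dim F=j}\ \max_{y\in F,\,\norm{y}=1}\norm{V_sy},
\]
with $\mu_j(s)=1$ if $j>\dim X$. By the min-max principle,
\[
\tr(I-V_s^*V_s)=\sum_j\bigl(1-\mu_j(s)^2\bigr)\in[0,\infty].
\]

\begin{definition}
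The operator $A$ is \emph{uniformly trace bounded} if
\begin{equation}\label{UTB}\tag{UTB}
\tau:=\sup_{s\in\CC_+}\tr(I-V_s^*V_s)<\infty.
\end{equation}
\end{definition}

\begin{lemma}\label{lem:det}
Let $G$ and $D$ be non-negative matrices with $G\ge\delta^2$, $G\ge I-D$ and $\tr D\le\tau$. Then $\det G\ge e^{-\tau/\delta^2}$.
\end{lemma}

\begin{proof}
If $Ge_j=g_je_j$ in an orthonormal basis, then
$\log g_j\ge(g_j-1)/g_j\ge-\delta^{-2}\dual{De_j}{e_j}$. Sum over $j$.
\end{proof}

\begin{proposition}\label{prop:split}
Let $\dim Y=p<\infty$. Then \eqref{HD} holds if and only if both \eqref{H} and \eqref{UTB} hold.
\end{proposition}

\begin{proof}
Assume \eqref{HD} with $\kappa\le1$. The case $n=1$ gives \eqref{H}. For finite-dimensional $F\subset\ker C_s$ we have $\det(V_s^*V_s)_F\ge\kappa$. Since $1-g\le-\log g$, it follows that $\tr(I-V_s^*V_s)_F\le\log(1/\kappa)$. As $\ker C_s$ has codimension at most $p$, we get $\tau\le p+\log(1/\kappa)$.

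For the converse apply Lemma~\ref{lem:det} to $G=(H_s)_F$ and $D=(I-V_s^*V_s)_F$.
\end{proof}

Determinants of order one are not enough, even for a single output. The mechanism in the next example is that of the weighted shifts in \cite{MSV}.

\begin{example}\label{ex:shift}
Let $T(t)$ be the right shift on $X=L^2((0,1),dx/x)$, so that $Af=f'$ with $f(0)=0$. This is a nilpotent contraction semigroup. For $Cf=f(1)$ the output has energy $\int_0^1|f|^2\,dx$. Hence $C$ is admissible but not exactly observable.

To check \eqref{H}, put $g=f'-sf$ and $\sigma=\Re s$. For $x\le1/\sigma$, integration from $0$ gives $|f(x)|\le e\,x\norm{g}$. For $1/\sigma<x\le y\le 1$ we have $y/x\le e^{\sigma(y-x)}$, so integration from $1$ gives
\[
\frac{|f(x)|}{\sqrt x}\le e^{-\sigma(1-x)/2}|f(1)|+\int_x^1e^{-\sigma(y-x)/2}\,\frac{|g(y)|}{\sqrt y}\,dy.
\]
By Young's inequality, $\norm{f}\le\sigma^{-1/2}|Cf|+(2+e)\sigma^{-1}\norm{g}$, which implies \eqref{H}.
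\end{example}

\section{Spectral properties of exactly observable systems}

We begin by recalling the shift model of the semigroup \cite{Nik,SNF}. The Laplace transform identifies $L^2(\RR_+;Y)$ with the Hardy space $H^2(Y)$ on $\CC_+$. Denote by $\mult_\Phi$ multiplication by a bounded holomorphic operator function $\Phi$, and by $k_z$ the normalised reproducing kernel at $z$. Thus
\[
\mult_\Phi^*(k_ze)=k_z\Phi(z)^*e.
\]
The left shifts are the operators $\mult^*_{e^{-tz}}$.

If $C$ is admissible, then $x\mapsto CT(\cdot)x$ extends to a bounded \emph{output map} $\Psi:X\to H^2(Y)$. It intertwines $T(t)$ with the left shifts. Conversely, every bounded map with this property is an output map. Indeed, it sends each $x\in\dom(A)$ to a Sobolev function of time, and one lets $Cx$ be the value of this function at $0$. Writing the resolvent as a Laplace transform and using the Cauchy--Schwarz inequality, we get
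\begin{equation}\label{eq:Cs}
\norm{C_sy}\le\norm{\Psi y},\qquad y\in X.
\end{equation}

Let $Y_0$ be the Hilbert space obtained from $\dom(A)$ with the seminorm $(2\Re\dual{Ax}{x})^{1/2}$, and let $C_0:\dom(A)\to Y_0$ be the canonical map. We have $\frac d{dt}\norm{T(t)x}^2=-\norm{C_0T(t)x}^2$, so by strong stability the output map of $C_0$ is an isometry. The Beurling--Lax--Halmos theorem then allows us to identify
\[
X=\cK:=H^2(Y_0)\ominus\Theta H^2(E),\qquad T(t)=\mult^*_{e^{-tz}}|_{\cK}.
\]
Here $\Theta$ is an inner function with values in the operators from $E$ to $Y_0$, and $\dim E\le\dim Y_0$. The case $E=\{0\}$ is allowed.

\begin{lemma}\label{lem:model}
Let $s\in\CC_+$ and define $J:Y_0\to\cK$ by $Je=P_\cK(k_{\bar s}e)$. Then $V_s^n\to0$ strongly, and
\[
I-V_s^*V_s=JJ^*,\qquad J^*J=I-\Theta(\bar s)\Theta(\bar s)^*.
\]
Moreover $\norm{Je-k_{\bar s}e}=\norm{\Theta(\bar s)^*e}$ and $\norm{V_sJe}\le\norm{\Theta(\bar s)^*e}$.
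\end{lemma}

\begin{proof}
We have $V_s=\mult_b^*|_\cK$ with $b(z)=(z-\bar s)/(z+s)$. The operator $\mult_b$ is a unilateral shift, and $I-\mult_b\mult_b^*$ is the projection onto $k_{\bar s}Y_0$. This gives the first two claims. The others follow from $k_{\bar s}e-Je=\Theta k_{\bar s}\Theta(\bar s)^*e$ and $\mult_b^*(k_{\bar s}e)=0$.
\end{proof}

In particular, \eqref{UTB} means that $\tr(I-\Theta(z)\Theta(z)^*)\le\tau$ for all $z$. In that case $I-V_s^*V_s$ and $I-\Theta(\bar s)\Theta(\bar s)^*$ have the same non-zero eigenvalues, with multiplicities.

\begin{proposition}\label{prop:nec}
Let $C$ be admissible and exactly observable, with constants $M$ and $m$. Then \eqref{H} holds. If $\dim Y=p<\infty$, then for all $s\in\CC_+$,
\[
\mu_{p+1}(s)\ge\frac mM,\qquad \tr(I-V_s^*V_s)\le p\Bigl(1+\frac{M^2}{m^2}\Bigr).
\]
\end{proposition}

\begin{proof}
Put $Q=\Psi^*\Psi$, so that $m^2\le Q\le M^2$. Differentiating $\dual{QT(t)x}{T(t)x}$ at $t=0$ gives $2\Re\dual{QAx}{x}=\norm{Cx}^2$. With $V=V_s$, identity \eqref{eq:cayley} becomes
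\begin{equation}\label{eq:stein}
Q-V^*QV=C_s^*C_s.
\end{equation}
Hence $m^2\norm{y}^2\le M^2\norm{Vy}^2+\norm{C_sy}^2$, which gives \eqref{H}. If $\dim Y=p$, every subspace of dimension $p+1$ meets $\ker C_s$ non-trivially. Therefore $\mu_{p+1}(s)\ge m/M$ and $\dim\ker V\le p$.

Let $D_*=(I-VV^*)^{1/2}$. Since $V^n\to0$, \eqref{eq:stein} yields $Q=\sum_{n\ge0}V^{*n}C_s^*C_sV^n$. By telescoping, $\sum_{n\ge0}\norm{D_*V^{*n}y}^2\le\norm{y}^2$. Thus, in terms of Hilbert--Schmidt norms,
\[
m^2\tr D_*^2\le\tr(D_*QD_*)=\sum_{n\ge0}\norm{D_*V^{*n}C_s^*}_\HS^2\le\norm{C_s^*}_\HS^2\le pM^2,
\]
where the last step uses \eqref{eq:Cs}. Finally, $V^*V$ and $VV^*$ are unitarily equivalent on the orthogonal complements of their kernels. Hence $\tr(I-V^*V)\le\tr D_*^2+\dim\ker V$.
\end{proof}

We shall also use the following renorming. If $C$ is admissible and exactly observable, then $\norm{\Psi x}$ is an equivalent Hilbert norm for which the semigroup is contractive and strongly stable. In this norm $2\Re\dual{Ax}{x}=\norm{Cx}^2$. The corresponding model therefore satisfies
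\begin{equation}\label{eq:renorm}
\dim Y_0\le\dim Y.
\end{equation}

\section{Sufficient conditions for exact observability}

The output map of an admissible $C$ intertwines $V_1$ with a backward shift. By the commutant lifting theorem \cite{SNF},
\[
\Psi=\mult_\Phi^*|_\cK
\]
for a bounded holomorphic function $\Phi$ with values in the operators from $Y$ to $Y_0$, and $\norm{\Phi}_\infty\le M$. We call $\Phi$ a \emph{symbol} of $C$. Conversely, every such function is a symbol of an admissible operator.

We need the operator corona theorem of Treil and Wick \cite{TW}. It is stated there on the disc, but is conformally invariant. Let $G$ be a bounded holomorphic operator function with $G^*G\ge\delta^2$, and let $\Pi(z)$ be the orthogonal projection onto the range of $G(z)$. Suppose that a subharmonic function $\varphi$ satisfies
\begin{equation}\label{eq:TW}
0\le\varphi\le L,\qquad\partial\bar\partial\varphi\ge\norm{\partial\Pi}^2.
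\end{equation}
Then $G$ has a holomorphic left inverse, bounded by a constant that depends only on $\delta$ and $L$.

\begin{proposition}\label{prop:corona}
Assume \eqref{UTB}. Let $C$ be admissible with symbol $\Phi$, and let $r=\min(\dim Y,\dim Y_0)$ be finite. The following are equivalent.
\begin{enumerate}
\item $C$ is exactly observable.
\item $(A,C)$ satisfies \eqref{H}.
\item There is $\delta>0$ such that
\begin{equation}\label{eq:corona}
\Theta(z)\Theta(z)^*+\Phi(z)\Phi(z)^*\ge\delta^2,\qquad z\in\CC_+.
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
Proposition~\ref{prop:nec} shows that (a) implies (b).

Assume (b), say $H_s\ge\delta_0^2$. For a unit vector $e\in Y_0$ put $a=\norm{\Theta(\bar s)^*e}$ and $b=\norm{\Phi(\bar s)^*e}$. By Lemma~\ref{lem:model} and \eqref{eq:Cs}, the vector $y=Je$ satisfies
\[
\norm{y}\ge1-a,\qquad\norm{V_sy}\le a,\qquad\norm{C_sy}\le\norm{\mult_\Phi^*y}\le b+\norm{\Phi}_\infty a.
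\]
Thus $\delta_0(1-a)\le a+b+\norm{\Phi}_\infty a$. This bounds $a^2+b^2$ from below and proves (c).

Assume (c). Fix a finite-dimensional subspace $F\subset Y_0$. The function
\[
G(z)e=\bigl(\Theta(\bar z)^*e,\ \Phi(\bar z)^*e\bigr),\qquad e\in F,
\]
is bounded and holomorphic, and $\Gamma=G^*G$ is the compression of $\Theta\Theta^*+\Phi\Phi^*$ at $\bar z$. Lemma~\ref{lem:det} and the inequality $\Gamma\le I+(\Phi\Phi^*)_F$ give
\[
e^{-\tau/\delta^2}\le\det\Gamma\le(1+\norm{\Phi}_\infty^2)^r.
\]
From $\Pi=G\Gamma^{-1}G^*$ one computes $\partial\Pi=(I-\Pi)G'\Gamma^{-1}G^*$ and
\[
\partial\bar\partial\log\det\Gamma=\tr\bigl(\Gamma^{-1}G'^*(I-\Pi)G'\bigr)=\norm{\partial\Pi}_\HS^2.
\]
So $\varphi=\log\det\Gamma+\tau/\delta^2$ satisfies \eqref{eq:TW} with $L$ independent of $F$.

Take a left inverse of $G$, pass to adjoints, and replace $z$ by $\bar z$. We obtain holomorphic functions $U_1,U_2$, bounded by a constant $B$ independent of $F$, with
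\[
P_F(\Theta U_1+\Phi U_2)=I_F.
\]
For $f\in H^2(F)$ this gives $f=\mult_{U_1}^*\mult_\Theta^*f+\mult_{U_2}^*\mult_\Phi^*f$, whence
\[
\norm{f}\le B\bigl(\norm{\mult_\Theta^*f}+\norm{\mult_\Phi^*f}\bigr).
\]
By density the inequality holds on all of $H^2(Y_0)$. On $\cK=\ker\mult_\Theta^*$ it reads $\norm{f}\le B\norm{\Psi f}$, which is (a).
\end{proof}

We can now state the first main result.

\begin{theorem}\label{thm:test}
Let $-A$ generate a strongly stable contraction semigroup, and let $C$ be admissible with $\dim Y=p<\infty$. The following are equivalent.
\begin{enumerate}
\item $C$ is exactly observable.
\item $(A,C)$ satisfies the determinant test \eqref{HD}.
\item $(A,C)$ satisfies \eqref{H} and $A$ satisfies \eqref{UTB}.
\end{enumerate}
The constants $m$ in {\rm(a)} and $\kappa$ in {\rm(b)} can be bounded from below in terms of each other and of $M$ and $p$ only.
\end{theorem}

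\begin{proof}
Proposition~\ref{prop:split} gives the equivalence of (b) and (c). Proposition~\ref{prop:nec} shows that (a) implies (c), and Proposition~\ref{prop:corona} gives the converse. The constants in the three proofs depend only on the stated quantities.
\end{proof}

For finitely many outputs, admissibility is equivalent to $\sup_s\norm{C_s}<\infty$ by \cite{JP}. Both halves of the two-sided output estimate are therefore decided in the frequency domain.

The restriction on $Y$ cannot be dropped from the theorem. The system $A=C=I$ on $\ell^2$ is exactly observable, but $H_1=\frac12I$, so \eqref{HD} fails.

\section{The number of outputs}

Suppose that $A$ satisfies \eqref{UTB}. We first construct a symbol with finitely many columns that satisfies \eqref{eq:corona}, and then reduce the number of columns. For the construction we rotate $\CC_+$ onto the upper half-plane. We write $z=x+iy$ and denote by $\nu_z$ the Poisson measure of $z$ on $\RR$. The letter $c$ stands for absolute constants.

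Fix a bounded half-open interval $I_0$, and call \emph{dyadic} the intervals obtained from it by repeated bisection. Put
\[
W_J=\{x+iy:\ x\in J,\ |J|/2<y\le|J|\}.
\]
Let $\cF$ be a family of dyadic intervals containing $I_0$. For dyadic $J$, let $\pi(J)$ be the smallest member of $\cF$ that contains $J$. The regions
\[
\Omega_I=\bigcup_{\pi(J)=I}W_J,\qquad I\in\cF,
\]
partition the square above $I_0$. We call $\cF$ a \emph{$K$-Carleson family} if
\[
\sum_{I\in\cF,\ I\subset J}|I|\le K|J|
\]
for all dyadic $J$. The inequality then holds for all intervals $J$.

The first lemma adapts the stopping time argument of \cite[Chapter~VIII]{Ga} to functions with values in a Hilbert space.

\begin{lemma}\label{lem:stop}
Assume \eqref{UTB}. For every $I_0$ there is a $(1+c\tau)$-Carleson family $\cF$ with the following property. For each $I\in\cF$, the set $\Theta(\Omega_I)$ is covered by $n_0$ operator norm balls of radius $1/5$ centred at values of $\Theta$. Here $n_0$ is an absolute constant.
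\end{lemma}

\begin{proof}
For a unit vector $e\in Y_0$,
\[
\int\norm{\Theta(t)^*e-\Theta(z)^*e}^2\,d\nu_z(t)=\int\norm{\Theta(t)^*e}^2\,d\nu_z(t)-\norm{\Theta(z)^*e}^2\le1-\norm{\Theta(z)^*e}^2.
\]
Sum over an orthonormal basis. We find that $u=\Theta-\Theta(i)$ is holomorphic with values in the Hilbert--Schmidt class, and that $\int\norm{u-u(z)}_\HS^2\,d\nu_z\le\tau$ for all $z$. In this proof all norms of $u$ are Hilbert--Schmidt norms.

Let $u_J$ be the mean of the boundary function over $J$, and put $\beta(J)=|J|\sup_{W_J}\norm{u'}$. For every dyadic $J_0$,
\begin{equation}\label{eq:bmo}
\int_{J_0}\norm{u-u_{J_0}}^2\le c\tau|J_0|,\qquad\sum_{J\subset J_0}\beta(J)^2|J|\le c\tau|J_0|.
\end{equation}
The first estimate follows by choosing $z$ at height $|J_0|$ above $J_0$. For the second, Green's formula shows that $y\norm{u'}^2\,dx\,dy$ is a Carleson measure with constant $c\tau$, as in \cite[Chapter~VI]{Ga}. One then applies the mean value inequality to $\norm{u'}^2$.

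Next put $\alpha(J)=\sup_{z\in W_J}\norm{u(z)-u_J}$. Let $J_k^-$ and $J_k^+$ be the leftmost and the rightmost dyadic subinterval of $J$ of length $2^{-k}|J|$. By Cauchy's theorem, $|J|(u_J-u(z))$ is the integral of $u-u(z)$ along the other three sides of the square above $J$. The vertical sides run through the closures of the boxes $W_{J_k^\pm}$, so
\[
\alpha(J)\le c\sum_{k\ge0}2^{-k}\bigl(\beta(J_k^-)+\beta(J_k^+)\bigr).
\]
The Cauchy--Schwarz inequality gives
\[
\alpha(J)^2|J|\le c\sum_{k\ge0}\sum_\pm2^{-k/2}\beta(J_k^\pm)^2|J_k^\pm|.
\]
For fixed $k$ the maps $J\mapsto J_k^\pm$ are injective. Hence, by \eqref{eq:bmo},
\begin{equation}\label{eq:alpha}
\sum_{J\subset J_0}\alpha(J)^2|J|\le c\tau|J_0|.
\end{equation}

We build $\cF$ starting from $I_0$. The children of a member $I$ are the maximal dyadic $J\subsetneq I$ with
\[
\alpha(J)>1/20\quad\text{or}\quad\norm{u_J-u_I}>1/20.
\]
Consider the members contained in a given dyadic $J_0$. The maximal ones have total length at most $|J_0|$. Those with $\alpha>1/20$ have total length at most $c\tau|J_0|$, by \eqref{eq:alpha}. Each remaining member $J$ has its parent $I$ inside $J_0$ and satisfies $\norm{u_J-u_I}>1/20$. On $J$, the constant $u_J-u_I$ equals the sum of the Haar differences of $u$ over all dyadic $J'$ with $\pi(J')=I$. By orthogonality, the numbers $|J|\norm{u_J-u_I}^2$ add up to at most $\int_{J_0}\norm{u-u_{J_0}}^2$. Together with \eqref{eq:bmo} this proves the Carleson property.

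On $\Omega_I\setminus W_I$ we have $\norm{u(z)-u_I}\le1/10$, so one ball suffices there. On $W_I$, the Cauchy estimate $\norm{\Theta'(z)}\le1/y$ in operator norm shows that a fixed number of balls suffices.
\end{proof}

The second lemma approximates constants on the regions $\Omega_I$ by finitely many bounded holomorphic functions. Its logarithmic cut-offs are in the spirit of Garnett and Jones \cite{GJ}. We use the following fact, which combines Nehari's theorem with the reproducing kernel thesis for vector-valued Hankel operators \cite{JP,Tr2}. Let $\cH$ be a separable Hilbert space and $f\in L^\infty(\RR;\cH)$. Then
\begin{equation}\label{eq:nehari}
\operatorname{dist}\bigl(f,H^\infty(\cH)\bigr)\le c\,\sup_z\,\inf_{a\in\cH}\Bigl(\int\norm{f-a}^2\,d\nu_z\Bigr)^{1/2}.
\end{equation}

\begin{lemma}\label{lem:interp}
Given $K\ge1$ and $0<\eta<1$, there is $N=N(K,\eta)$ with the following property. Every finite subfamily of a $K$-Carleson family $\cF$ splits into at most $N$ classes such that, for each class $\cG$ and any vectors $(e_I)_{I\in\cG}$ in the unit ball of $\cH$, some $\phi\in H^\infty(\cH)$ satisfies
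\[
\norm{\phi}_\infty\le2,\qquad\norm{\phi(z)-e_I}\le\eta\quad(z\in\Omega_I,\ I\in\cG).
\]
\end{lemma}

\begin{proof}
\emph{Step 1: cut-offs.} Let $R\ge3$. For $I$ with centre $x_I$ and length $\ell$, put $w_I=x_I-i\ell$. On the closed half-plane define
\[
\psi_I(z)=\min\Bigl\{1,\ \max\Bigl\{0,\ 1-\frac{\log(|z-w_I|/3\ell)}{\log R}\Bigr\}\Bigr\}.
\]
Then $\psi_I=1$ on $\Omega_I$, and $\psi_I(z)=0$ when $|z-w_I|\ge3R\ell$. Put
\[
\Delta_I(z)=\int|\psi_I(t)-\psi_I(z)|\,d\nu_z(t),\qquad g_I(z)=\frac{\ell\,y^{1/2}(y+\ell)^{1/2}}{|z-w_I|^2}.
\]
We claim that
\begin{equation}\label{eq:Delta}
\Delta_I(z)\le\frac c{\log R},\qquad\Delta_I(z)\le c_R\,g_I(z),\qquad\sum_{I\in\cF}g_I(z)\le cK,
\end{equation}
where $c_R$ depends only on $R$.

The function $t\mapsto\log(|t-w_I|/|z-w_I|)$ has $\nu_z$-mean zero and is at most $\log(1+|t-z|/y)$. Its $L^1(\nu_z)$-norm is therefore at most $c$. This gives the first estimate.

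For the second, suppose first that $|z-w_I|\ge12R\ell$. Then $\psi_I(z)=0$, and the support of $\psi_I$ on $\RR$ has $\nu_z$-measure at most $cR\ell y/|z-w_I|^2$. If $|z-w_I|<12R\ell$, use $|\psi_I(t)-\psi_I(z)|\le(|t-z|/\ell)^{1/2}$. It gives $\Delta_I(z)\le c(y/\ell)^{1/2}\le c_Rg_I(z)$.

For the third, the intervals with $\ell\le y$ and $|x-x_I|\le2^ky$ have total length at most $cK2^ky$. Summing over dyadic annuli, we see that the intervals with $\ell\le y$ contribute at most $cK$. The intervals of a fixed length $\ell>y$ contribute at most $c(y/\ell)^{1/2}$, and these bounds form a geometric series.

\emph{Step 2: a first splitting.} Let $N_1\ge2$. For each length, number the intervals of that length in the finite subfamily from left to right. Put two intervals in the same class if their numbers are congruent modulo $N_1$ and the ratio of their lengths is an integer power of $2^{N_1}$.

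Fix a class $\cG$ and a point $z$. For each length, and on each side of $x$, set aside the member of $\cG$ whose centre is nearest to $x$. Every other member $I$ is preceded on its side by $N_1-1$ intervals of the subfamily that have the same length and lie outside $\cG$. These are nearer to $x$, so their values of $g$ are at least $g_I(z)$. The resulting blocks of $N_1$ intervals are disjoint. Hence the members not set aside contribute at most $cKc_R/N_1$ to $\sum_{I\in\cG}\Delta_I(z)$.

At most two intervals per length were set aside. We have $g_I(z)\le\min\{\ell/y,(y/\ell)^{1/2}\}$, and all lengths in $\cG$ except at most one satisfy $|\log_2(\ell/y)|\ge N_1/2$. For the exceptional length we use the first estimate in \eqref{eq:Delta}. Altogether,
\[
\sum_{I\in\cG}\Delta_I(z)\le\frac c{\log R}+c\,c_R\Bigl(\frac K{N_1}+2^{-N_1/4}\Bigr).
\]
Given $\varepsilon>0$, we choose first $R$ and then $N_1$ so that the right-hand side is at most $\varepsilon$.

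\emph{Step 3: a second splitting.} Order the intervals by non-increasing length. Say that $I'$ \emph{disturbs} an earlier interval $I$ if $\psi_{I'}$ does not vanish identically on $\Omega_I$. In that case $I=\pi(J)$ for a dyadic $J$ with
\[
|J|<6R|I'|,\qquad\operatorname{dist}(x_{I'},J)<3R|I'|.
\]
If $|J|<|I'|$, we may replace $J$ by its ancestor of length $|I'|$. That ancestor lies in $I$ and has the same image under $\pi$. So there are at most $cR$ possibilities for $J$, and $I'$ disturbs at most $cR$ earlier intervals.

Colouring the intervals one after the other, we split each class into at most $cR+1$ classes in which no member disturbs an earlier one. The estimate of Step~2 persists for these smaller classes.

\emph{Step 4: the function.} Let $I_1,\dots,I_q$ be the members of a class, in order. Define
\[
f_0=0,\qquad f_k=(1-\psi_{I_k})f_{k-1}+\psi_{I_k}e_{I_k},\qquad f=f_q.
\]
Then $\norm{f_k}\le1$, and $f=e_{I_k}$ on $\Omega_{I_k}$ by Step~3. By induction,
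\[
\norm{f(t)-f(z)}\le2\sum_k|\psi_{I_k}(t)-\psi_{I_k}(z)|.
\]
Step~2 now gives $\int\norm{f-f(z)}\,d\nu_z\le2\varepsilon$, and hence $\int\norm{f-f(z)}^2\,d\nu_z\le4\varepsilon$. By \eqref{eq:nehari} there is $\phi\in H^\infty(\cH)$ with $\norm{\phi-f}\le c\sqrt\varepsilon$ almost everywhere on $\RR$. Taking Poisson integrals, we obtain
\[
\norm{\phi(z)-f(z)}\le c\sqrt\varepsilon+2\varepsilon
\]
for all $z$. It remains to choose $\varepsilon$ so that this is at most $\eta$.
\end{proof}

\begin{proposition}\label{prop:finite}
If $A$ satisfies \eqref{UTB}, then it has an admissible and exactly observable $C$ with finitely many outputs.
\end{proposition}

\begin{proof}
Let $q\ge1$ be an integer, and apply Lemma~\ref{lem:stop} with $I_0=[-q,q)$. The spectral subspace of $\Theta(w)\Theta(w)^*$ for $[0,1/2]$ has dimension at most $2\tau$. For each $I\in\cF$, collect orthonormal bases of these subspaces for the $n_0$ centres $\Theta(w)$ given by the lemma. Adding zero vectors if necessary, we obtain $e_{I,1},\dots,e_{I,n}$ with $n=\lceil2\tau\rceil n_0$. For each of these centres and every unit vector $e\in Y_0$,
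\[
\norm{\Theta(w)^*e}^2+\sum_{k\le n}|\dual{e}{e_{I,k}}|^2\ge\frac12.
\]

Apply Lemma~\ref{lem:interp}, with $\eta=1/(5\sqrt n)$, to the members of $\cF$ of length at least $1/q$. For each class and each $k\le n$ it provides a function that approximates $e_{I,k}$ on $\Omega_I$. Adding zero functions if necessary, we have $\phi_1,\dots,\phi_d\in H^\infty(Y_0)$ of norm at most $2$, where $d=nN$ depends only on $\tau$. The triangle inequality gives
\[
\Bigl(\norm{\Theta(z)^*e}^2+\sum_{j\le d}|\dual{e}{\phi_j(z)}|^2\Bigr)^{1/2}\ge\frac1{\sqrt2}-\frac{\sqrt2}5>\frac25
\]
whenever $|x|<q$ and $1/q\le y\le q$.

Let $q\to\infty$ along a subsequence for which each $\phi_j$ converges weakly at every point. The limits are bounded and holomorphic, and they satisfy the last lower bound everywhere. They are thus the columns of a symbol $\Phi$ satisfying \eqref{eq:corona}. Proposition~\ref{prop:corona} completes the proof.
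\end{proof}

To reduce the number of outputs we work in the algebra $H^\infty$, with maximal ideal space $\fM$. Besides Carleson's corona theorem \cite{Ga}, we use three known results.
\begin{enumerate}
\item[(i)] $H^\infty$ has stable rank one (Treil \cite{Tr1}). Equivalently, if $f,g_1,\dots,g_k$ have no common zero on $\fM$, then $f+\sum h_ig_i$ is invertible for suitable $h_i\in H^\infty$.
\item[(ii)] $\fM$ has covering dimension two and $\check H^2(\fM,\ZZ)=0$ (Su\'arez \cite{Su}). By the exact sequence of a pair, $\check H^2(Z,\ZZ)=0$ for every closed $Z\subset\fM$.
\item[(iii)] Over a commutative unital Banach algebra with maximal ideal space $Z$, the finitely generated projective modules of rank one are classified by $\check H^2(Z,\ZZ)$ (Forster \cite{Fo}, Taylor \cite{Ta}).
\end{enumerate}
The column reduction below follows a standard pattern of commutative algebra \cite{EE}.

\begin{lemma}\label{lem:algebra}
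Let $p\ge1$, and let $\Lambda$ be a matrix over $H^\infty$ with $d$ rows whose rank is at least $d-p$ at every point of $\fM$. Then there is a $d\times p$ matrix $\Phi$ over $H^\infty$ such that the columns of $\Lambda$ and $\Phi$ generate $(H^\infty)^d$.
\end{lemma}

\begin{proof}
We first prove the following claim. If $v_1,\dots,v_k\in(H^\infty)^d$ have no common zero on $\fM$, then some combination of them with coefficients in $H^\infty$ has no zero on $\fM$. It suffices, for $k\ge2$, to find $h$ such that
\begin{equation}\label{eq:columns}
v_1+hv_k,\ v_2,\ \dots,\ v_{k-1}
\end{equation}
have no common zero.

Let $S$ be the matrix with columns $v_j$, and let $Z\subset\fM$ be the common zero set of its $2\times2$ minors. Outside $Z$ the rank of $S$ is at least two, so the vectors \eqref{eq:columns} cannot all vanish there, whatever $h$ is. We may therefore assume $Z\ne\emptyset$. Let $\mathcal B$ be the quotient of $H^\infty$ by the closed ideal generated by these minors. Its maximal ideal space is $Z$.

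The entries of $S$ have no common zero, so $\tr(US)=1$ for some matrix $U$ over $H^\infty$. Over $\mathcal B$ the minors vanish, and therefore $SUS=\tr(US)S=S$. Thus $SU$ is an idempotent over $\mathcal B$ with the same range as $S$, and this range is projective of rank one. By (ii) and (iii) it is free. So on $Z$ we have $v_j=\alpha_jv$, where $v$ has no zero on $Z$ and $\alpha_1,\dots,\alpha_k\in H^\infty$ have no common zero on $Z$.

The $\alpha_j$ and the minors together have no common zero on $\fM$. By (i) there are $h_j$ such that $\alpha_1+\sum_{j\ge2}h_j\alpha_j$ has no zero on $Z$. With $h=h_k$, the vectors \eqref{eq:columns} have no common zero on $Z$ either. This proves the claim.

We now argue by induction on $d$, the case $d\le p$ being trivial. If $d>p$, the columns of $\Lambda$ have no common zero. By the claim, some combination $v$ of them has no zero. By (i), row operations make the first entry of $v$ invertible, and further row operations turn $v$ into the first basis vector. We may assume that these have been carried out on $\Lambda$. Deleting the first row of $\Lambda$ leaves a matrix of rank at least $d-1-p$ everywhere. Apply the induction hypothesis to it, and add a zero first row to the resulting $\Phi$.
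\end{proof}

This brings us to the second main result.

\begin{theorem}\label{thm:number}
Let $-A$ generate a strongly stable contraction semigroup, and let $p\ge1$. The following are equivalent.
\begin{enumerate}
\item There is an admissible and exactly observable $C:\dom(A)\to\CC^p$.
\item $A$ satisfies \eqref{UTB} and $\inf_{s\in\CC_+}\mu_{p+1}(s)>0$.
\item $\inf_{s\in\CC_+}\prod_{j>p}\mu_j(s)>0$.
\end{enumerate}
In particular, finitely many outputs can observe $A$ exactly if and only if \eqref{UTB} holds, and $p$ outputs suffice as soon as $\tau<p+1$.
\end{theorem}

\begin{proof}
Statements (b) and (c) are equivalent because
\[
1-\mu^2\le-\log\mu^2\le(1-\mu^2)/\mu^2,\qquad0<\mu\le1.
\]
Proposition~\ref{prop:nec} shows that (a) implies (b).

Assume (b). By Proposition~\ref{prop:finite} and \eqref{eq:renorm}, there is an equivalent norm whose model has $d=\dim Y_0<\infty$. If $d\le p$ we are done, so let $d>p$. The operators $V_s$ do not depend on the norm. Hence $\mu_{p+1}(s)\ge\delta$ for all $s$ in the new norm as well, with some $\delta\in(0,1)$.

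The new inner function $\Theta$ is a finite matrix. By Lemma~\ref{lem:model}, at least $d-p$ eigenvalues of $\Theta(z)\Theta(z)^*$ are $\ge\delta^2$. By the Cauchy--Binet formula, the squared moduli of the minors of order $d-p$ of $\Theta(z)$ add up to at least $\delta^{2(d-p)}$. The corona theorem shows that $\Theta$ has rank at least $d-p$ on all of $\fM$.

Lemma~\ref{lem:algebra} now gives a $d\times p$ matrix $\Phi$ and matrices $U_1,U_2$ over $H^\infty$ with $\Theta U_1+\Phi U_2=I$. For $f\in\cK$ it follows that $f=\mult_{U_2}^*\mult_\Phi^*f$. So the admissible operator with symbol $\Phi$ is exactly observable, which is (a).

The last assertion follows from $(p+1)(1-\mu_{p+1}(s)^2)\le\tau$.
\end{proof}

\begin{corollary}\label{cor:RW}
Let $-A$ generate a strongly stable contraction semigroup. If \eqref{UTB} fails, no admissible $C$ with finitely many outputs is exactly observable. If \eqref{UTB} holds, then an admissible $C$ with values in any Hilbert space is exactly observable if and only if it satisfies \eqref{H}.
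\end{corollary}

\begin{proof}
The first statement is contained in Proposition~\ref{prop:nec}. For the second, use Proposition~\ref{prop:finite} and \eqref{eq:renorm} to pass to an equivalent norm with $\dim Y_0<\infty$. Then \eqref{UTB} holds in the new norm by Lemma~\ref{lem:model}. Admissibility, exact observability and \eqref{H} are unaffected by the change, so Proposition~\ref{prop:corona} applies.
\end{proof}

A shift of the generator removes the stability assumption and gives the results in finite time.

\begin{corollary}\label{cor:time}
Let $T(t)$ be any strongly continuous semigroup on $X$ with $\norm{T(t)}\le e^{\omega t}$, and put $A_1=A+\omega+1$. Let $C$ have finitely many outputs and be admissible for $A$ in finite time. Then $C$ is exactly observable for $A$ in finite time if and only if $(A_1,C)$ satisfies \eqref{HD}. Such an operator with $p$ outputs exists if and only if $A_1$ satisfies condition {\rm(c)} of Theorem~\ref{thm:number}.
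\end{corollary}

\begin{proof}
The notions in finite time are the same for $A$ and $A_1$. The semigroup generated by $-A_1$ has norm at most $e^{-t}$, so for $A_1$ admissibility in finite and in infinite time coincide. The output energy on $(t_0,\infty)$ is then at most $M^2e^{-2t_0}\norm{x}^2$, so the same is true of exact observability. Apply Theorems~\ref{thm:test} and~\ref{thm:number} to $A_1$.
\end{proof}

\begin{corollary}\label{cor:similar}
Let $V$ be a contraction on $X$ with $V^n\to0$ strongly, and let $p\ge1$. Then $V$ is similar to the restriction of the backward shift of multiplicity $p$ to an invariant subspace if and only if
\[
\inf_{|\lambda|<1}\ \prod_{j>p}\mu_j\bigl((V-\lambda)(I-\bar\lambda V)^{-1}\bigr)>0,
\]
where $\mu_j(\cdot)$ denotes the singular values counted from below.
\end{corollary}

\begin{proof}
The operator $V$ is the cogenerator $V_1$ of a strongly stable contraction semigroup \cite[Chapter~III]{SNF}. Its M\"obius transforms are unimodular multiples of the operators $V_s$. A bounded map into $H^2(\CC^p)$ intertwines $V_1$ with the backward shift $\mult^*_{(z-1)/(z+1)}$ exactly when it intertwines the corresponding semigroups, that is, when it is an output map. Now use Theorem~\ref{thm:number}.
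\end{proof}

\begin{examples}
1- Let $A=A_0+B$, where $A_0$ is skew-adjoint and $B$ is any bounded operator. Put $A_1=A+\norm{B}+1$. Then $\Re\dual{A_1x}{x}$ is comparable to $\norm{x}^2$. By \eqref{eq:cayley} and the resolvent identity, the trace in \eqref{UTB} for $A_1$ is comparable to
\[
\Re s\,\norm{(A_0+1+\bar s)^{-1}}_\HS^2.
\]
This is bounded exactly when $A_0$ has compact resolvent and a bounded number of eigenvalues, counted with multiplicity, in each interval of unit length. By Corollary~\ref{cor:time}, this condition on $A_0$ is necessary and sufficient for $A_0+B$ to be exactly observable in finite time by finitely many admissible outputs. The least number of outputs is the least $p$ with $\inf_s\mu_{p+1}(s)>0$ for $A_1$. Neither smallness of $B$ nor a basis of root vectors is needed.

\medskip
2- Let $A$ be an accretive matrix with eigenvalues $\lambda_1,\dots,\lambda_n\in\CC_+$, and let $C$ have $p$ rows. For $s$ outside the spectrum,
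\[
\det H_s=\prod_{j=1}^n\Bigl|\frac{\lambda_j-s}{\lambda_j+\bar s}\Bigr|^2\cdot\det\Bigl(I_p+2\Re s\;C(A-s)^{-1}\bigl(C(A-s)^{-1}\bigr)^*\Bigr).
\]
At most $p$ eigenvalues of $H_s$ exceed one, and none exceeds $1+M^2$. So $\inf_F\det(H_s)_F$ lies between $(1+M^2)^{-p}\det H_s$ and $\det H_s$. By Theorem~\ref{thm:test}, the infimum of this scalar function and the least eigenvalue of the observability Gramian control each other. The bounds depend on $M$ and $p$, but not on the dimension $n$.

\medskip
3- The transport equation of Example~\ref{ex:shift} has an admissible output that satisfies \eqref{H} without being exactly observable. By Corollary~\ref{cor:RW} its generator fails \eqref{UTB}. The failure is therefore not due to a poor choice of sensor: no finite family of admissible outputs observes this equation exactly.
\end{examples}

\end{document}
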